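\documentclass[aps,prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}

\begin{document}

\title{Charm Contribution to the $\eta$ and $\eta'$ Meson-Photon Transition Form Factors from the Axial Anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

An intrinsic charm component with a fitted decay constant of several tens of MeV has been used to reconcile the $\eta-\gamma$ and $\eta'-\gamma$ transition form factors with the data. In this paper, the charm contribution generated by the axial anomaly is calculated in QCD. We derive the one-loop coefficient of the gluon operator $G\tilde G$ for arbitrary spacelike virtualities of both photons, keeping the charm and meson masses exactly. The result has no fitted parameter. When the meson mass is neglected, it becomes a two-fold integral of elementary functions and gives the charm distribution amplitude in closed form, with second Gegenbauer moment $-7/54$. For one real photon we prove that this contribution to $Q^2F_{P\gamma}(Q^2)$ is negative, and that its magnitude rises monotonically to $(\pi^2-6)e_c^2a_P/(9m_c^2)$, where $a_P$ is the anomaly matrix element. The limit is $5-7$ MeV for $\eta'$ and $2-3$ MeV for $\eta$, close to the measured $J/\psi$ pole residues. For $\eta'$ it exceeds the scale uncertainty of the NNLO prediction, but it is about ten times smaller than the fitted charm term. Twist-four operators with three or more partons are not calculated.

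\begin{description}
\item[PACS numbers] 12.38.Bx, 13.40.Gp, 14.40.Be
\end{description}

\end{abstract}

\maketitle

\section{Introduction}

The distribution amplitudes (DAs) of the light pseudoscalar mesons enter the meson-photon transition form factors $F_{P\gamma}(Q^2)$ already at tree level \cite{lb}. The leading-twist coefficient function is known at next-to-next-to-leading order (NNLO) for $\pi$ \cite{nnlo} and for $\eta$ and $\eta'$ \cite{bcm}, and for the pion it has just been extended to three loops \cite{n3lo}. To turn this accuracy into constraints on the $\eta$ and $\eta'$ DAs, one also has to know the charm content of these mesons.

This content has usually been fitted to the data \cite{data,babartl}, cf. Ref.\cite{fk}. Wu and Huang \cite{wh} described the two form factors with a moderately broad light-quark DA, $B\sim0.30$ in their wavefunction (WF) model, and a charm decay constant $f^c_{\eta'}\sim-30$ MeV. A recent update \cite{hu} varies $f^c_{\eta'}$ between $0$ and $-60$ MeV and again finds the charm component important. In these analyses the shape of the charm WF is assumed and its normalization is free.

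In QCD a heavy quark enters a light meson only through loops, so its effect can be expressed by light-parton operators. The charm loop attached to the leading-twist gluon DA is included in Refs.\cite{agaev,bcm}, and the NNLO prediction \cite{bcm} sets the charm DA to zero at the charm scale. The operator $G\tilde G$, whose matrix element is fixed by the axial anomaly, first appears at twist four. Its effect is known for the local charm current, where it gives $|f^c_{\eta'}|$ of $2-3$ MeV \cite{ali,franz}, and for soft photons, where it underlies the sum rule for $J/\psi\to\gamma\eta^{(\prime)}$ of Ref.\cite{nsvz}. The same decay was studied at twist four in a nonrelativistic expansion in Ref.\cite{ma}. These results do not determine the form factor in the measured region, $Q^2\sim4m_c^2$ and above. Even at large $Q^2$ a small $f^c_P$ is not enough, because it is multiplied by the inverse moment of the charm DA.

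In the present paper we calculate the $G\tilde G$ term for all spacelike virtualities. The underlying box diagram is that of light-by-light scattering with virtual photons \cite{costantini}. Its relation to the anomaly in off-forward Compton scattering is discussed in Refs.\cite{tv,bhv}. The gluon matrix element of the nonlocal axial current of a massive quark, which is related to our large-$Q^2$ limit, is studied in Ref.\cite{castelli}. To our knowledge, the coefficient function, the closed form of the charm DA and the bound derived below have not been given before.

Sec.II defines the anomaly term and derives these results. Sec.III gives their numerical size, compares them with the fitted charm component and with the $J/\psi$ data, and lists what has been left out. Sec.IV is a summary.

\section{Basic formulas for the charm contribution to $F_{P\gamma}$}

We first separate the anomaly term from the rest of the charm loop. We then calculate it for general kinematics, and reduce the result for two virtual photons and for one real photon. Throughout, $m=m_c$, $M$ is the mass of $P=\eta,\eta'$, the photon virtualities are $Q^2,Q'^2\ge0$, and $\bar y=1-y$ for any fraction $y$.

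\subsection{Definition of the anomaly term}

The form factor is the coefficient of the vertex $\frac{e^2}{4}P\,F_{\mu\nu}\tilde F^{\mu\nu}$. Its sign is chosen so that a quark flavor $q$ contributes at leading twist
\begin{equation}\label{lt}
F^{q}_{P\gamma}=2e_q^2f^q_P\int_0^1\frac{dy\,\phi_q(y)}{yQ^2+\bar yQ'^2},\qquad
\langle0|\bar q\gamma_\mu\gamma_5q|P(p)\rangle=if^q_Pp_\mu ,
\end{equation}
with $\phi_q$ normalized to one. We define
\begin{equation}
a_P=\Big\langle0\Big|\frac{\alpha_s}{4\pi}G^a_{\mu\nu}\tilde G^{a\,\mu\nu}\Big|P\Big\rangle ,
\end{equation}
with the sign for which the anomaly equation reads $a_P=M^2f^u_P$ at $m_u=0$. The heavy-quark expansion of the local current then gives \cite{ali,franz}
\begin{equation}\label{fc}
f^c_P=-\frac{a_P}{12m^2}+\dots ,
\end{equation}
where the dots stand for a quark-gluon operator and for higher powers of $1/m$.

Let $F^c_{P\gamma}$ be the part of the form factor proportional to $e_c^2$. At one loop it is the term with two photon fields in the charm determinant, taken in the gluon field of the meson. For $m\gg\Lambda_{\rm QCD}$ this term can be expanded in local gluon operators at any fixed $Q^2/m^2$ and $Q'^2/m^2$.

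Two on-shell gluons with total momentum $p$ have exactly one color-singlet state with $J^P=0^-$. Opposite helicities require $J\ge2$, so the state is an isotropic combination of the helicities $(++)$ and $(--)$. It is the state created by $G\tilde G$. We can therefore write uniquely
\begin{equation}\label{split}
F^c_{P\gamma}=F^{(A)}_{P\gamma}+F^{(R)}_{P\gamma}.
\end{equation}
The anomaly term $F^{(A)}_{P\gamma}$ collects $G\tilde G$ and all its total derivatives, with the coefficient that reproduces the amplitude for this state. The remainder is built from operators whose matrix elements in this state vanish.

The remainder has a simple meaning. In a spinless meson only symmetric traceless operators have matrix elements, and each of these is fixed by the full divergence of the operator, which is a pseudoscalar. A pseudoscalar gluon operator with no on-shell two-gluon matrix element reduces to operators with at least three parton fields, by the equations of motion and $[D_\mu,D_\nu]\propto G_{\mu\nu}$. The leading-twist gluon operators create opposite helicities and so belong to $F^{(R)}_{P\gamma}$. Hence $F^{(A)}_{P\gamma}$ can be added to the results of Refs.\cite{agaev,bcm} without double counting.

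\subsection{One-loop amplitude for two gluons of equal helicity}

We label the gluons by $1,2$ and the photons by $3,4$, take all momenta incoming, and use a metric in which spacelike squares are positive. Let $\ell,n$ be null vectors with $2\ell\cdot n=-1$, and let $\epsilon,\bar\epsilon$ be transverse null vectors with $\epsilon\cdot\bar\epsilon=1$. With $x_1=x$, $x_2=\bar x$ and a transverse vector $\kappa$ obeying $\kappa^2=x_1x_2M^2$, the momenta are
\begin{align}
k_1&=x_1\ell+x_2M^2n+\kappa, & k_3&=-(1+\beta)\ell+(\lambda-M^2)n,\nonumber\\
k_2&=x_2\ell+x_1M^2n-\kappa, & k_4&=\beta\ell-\lambda n .
\end{align}
The parameters $\beta$ and $\lambda$ follow from $Q^2=k_3^2=(1+\beta)(\lambda-M^2)$ and $Q'^2=k_4^2=\beta\lambda$. We also define
\begin{equation}
\Lambda=\lambda+\beta M^2,\qquad \Lambda^2=(Q^2+Q'^2+M^2)^2-4Q^2Q'^2 .
\end{equation}
In the two-gluon rest frame $x=(1+\cos\theta)/2$, so the projection on $J=0$ is the integral over $x$.

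For the gluon polarizations we take $\varepsilon_i=\epsilon+c_in$, with $c_i$ fixed by $\varepsilon_i\cdot k_i=0$. Then $\varepsilon_1\cdot\varepsilon_2=0$ and
\begin{equation}
w_1\equiv\varepsilon_1\cdot k_2=-\frac{\epsilon\cdot\kappa}{x_1},\quad
w_2\equiv\varepsilon_2\cdot k_1=\frac{\epsilon\cdot\kappa}{x_2},\quad
\varepsilon_i\cdot k_3=-(1+\beta)w_i,\quad \varepsilon_i\cdot k_4=\beta w_i .
\end{equation}
This gluon field is self-dual, and the two-gluon matrix element of $G\tilde G=G^2$ is $4w_1w_2$. Since the gluons form a color singlet, we may treat them as abelian and restore the factor $e^2e_c^2g^2/2$ at the end.

The parity-odd photon structure is selected by the difference $\delta$ between the configurations $(\varepsilon_3,\varepsilon_4)=(\bar\epsilon,\epsilon)$ and $(\epsilon,\bar\epsilon)$, which have the same $F_3\cdot F_4$. Here $F_j=ik_j\wedge\varepsilon_j$. The forms $\ell\wedge\epsilon$ and $n\wedge\bar\epsilon$ are self-dual, while $\ell\wedge\bar\epsilon$ and $n\wedge\epsilon$ are anti-self-dual. The product $F_3^-\cdot F_4^-$ of the anti-self-dual parts thus equals $(1+\beta)\lambda$ in the first configuration and $\beta(\lambda-M^2)$ in the second, so
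\begin{equation}\label{dF}
\delta(F_3^-\cdot F_4^-)=\Lambda,\qquad \delta(F_3\cdot\tilde F_4)=-2\Lambda .
\end{equation}

We use the chiral second-order form of the Dirac determinant \cite{chiral}. Up to a topological term, the effective action is ${\rm Tr}\ln(-D^2+m^2+X)$ on two-component spinors, where $X$ couples the spin only to the anti-self-dual field. Our gluons do not enter $X$, and ${\rm tr}\,X=0$, ${\rm tr}\,X_3X_4=2F_3^-\cdot F_4^-$. The amplitude is therefore twice a scalar loop, plus one term in which both photons enter through $X$.

For a scalar loop we use the worldline representation \cite{worldline}. Vertex $i$ is placed at $u_i\in[0,1]$, with $u_4=0$. With $u_{ij}=u_i-u_j$, let
\begin{equation}
\cG_{ij}=|u_{ij}|-u_{ij}^2,\qquad \dot\cG_{ij}={\rm sgn}\,u_{ij}-2u_{ij},\qquad \ddot\cG_{ij}=2\delta(u_{ij})-2 .
\end{equation}
The four-vertex term of ${\rm Tr}\ln(-D^2+m^2)$ is
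\begin{equation}\label{rule}
-\frac1{16\pi^2}\int_0^\infty dT\,T\int du_1du_2du_3\,e^{-T{\cal D}}\,{\cal V},\qquad
{\cal D}=m^2-\sum_{i<j}\cG_{ij}\,k_i\cdot k_j .
\end{equation}
Here ${\cal V}$ is summed over all ways of pairing some of the vertices. A pair gives $-\ddot\cG_{ij}\,\varepsilon_i\cdot\varepsilon_j/T$, and an unpaired vertex gives $-W_i$, where $W_i=\sum_{j\ne i}\dot\cG_{ij}\,\varepsilon_i\cdot k_j$. In the spin term the two photon vertices are replaced by ${\rm tr}\,X_3X_4$.

In our kinematics $W_i=w_iU_i$ for the gluons and $W_j=(\varepsilon_j\cdot\kappa)(\dot\cG_{j1}-\dot\cG_{j2})$ for the photons, with
\begin{equation}
U_1=\dot\cG_{12}-(1+\beta)\dot\cG_{13}+\beta\dot\cG_{14},\qquad U_2=U_1|_{1\leftrightarrow2}.
\end{equation}
The spin term has ${\cal V}=2(F_3^-\cdot F_4^-)\,w_1w_2U_1U_2$. In the scalar loop, the term without pairs and the term with only the pair $(34)$ are the same for the two photon configurations, and all terms with two pairs vanish. The difference thus comes only from pairing one gluon with the photon of polarization $\bar\epsilon$. Using $\epsilon\cdot\kappa=-x_1w_1=x_2w_2$, we find $\delta{\cal V}=-w_1w_2S/T$, where
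\begin{equation}
S=x_1U_2\Big[\ddot\cG_{14}(\dot\cG_{31}-\dot\cG_{32})-\ddot\cG_{13}(\dot\cG_{41}-\dot\cG_{42})\Big]+(1\leftrightarrow2).
\end{equation}
After integrating over $T$ and $x$, the difference of the two amplitudes is $\Lambda w_1w_2\cK/(8\pi^2)$, with
\begin{equation}\label{master}
\cK=\int_0^1dx\int_0^1du_1du_2du_3\left[\frac{S}{\Lambda{\cal D}}-\frac{U_1U_2}{{\cal D}^2}\right].
\end{equation}

By Eq.(\ref{dF}), a term $C\,F\tilde F\,G\tilde G$ in the Euclidean action functional gives $-16C\Lambda w_1w_2$ for the same difference. Hence $C=-\cK/(128\pi^2)$. Restoring the couplings, we obtain
\begin{equation}\label{main}
F^{(A)}_{P\gamma}(Q^2,Q'^2)=-\frac{e_c^2a_P}{4}\,\cK .
\end{equation}
The overall sign depends on the conventions for $\gamma_5$ and $\epsilon_{\mu\nu\alpha\beta}$. We fix it by requiring that the large-$Q^2$ limit, derived below, has the sign implied by Eqs.(\ref{lt},\ref{fc}). Eqs.(\ref{master},\ref{main}) are exact in $m$, $M$ and both virtualities, for $M<2m$.

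To make the denominator explicit, set $u_3=u$ and $v=u\bar u$. The photons divide the loop into two arcs. On arc I we write $u_i=u\bar r_i$, with measure $u\,dr_i$, and on arc II we write $u_i=u+\bar ur_i$, with measure $\bar u\,dr_i$. On both arcs $\cG_{i4}-\cG_{i3}=v(1-2r_i)$. Together with $2k_i\cdot k_4=x_i\Lambda-\beta M^2$ and $2k_i\cdot(k_3+k_4)=-2k_1\cdot k_2=M^2$, this gives
\begin{equation}\label{D}
{\cal D}=m^2+v\big[Q'^2+\Lambda y-\beta M^2(r_1+r_2)\big]-M^2\gamma,\qquad y=x_1r_1+x_2r_2 .
\end{equation}
Here $\gamma=(\cG_{13}+\cG_{23}-\cG_{12})/2$. With $r_<$ and $r_>$ the smaller and larger of $r_1,r_2$, it equals $ur_<(1-ur_>)$ if both gluons are on arc I, $\bar ur_<(1-\bar ur_>)$ if both are on arc II, and $vr_1r_2$ otherwise.

\subsection{Two virtual photons and the charm distribution amplitude}

We now set $M=0$ in $\cK$. Then $\Lambda=Q^2-Q'^2$, $\beta=Q'^2/\Lambda$, and
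\begin{equation}
{\cal D}=m^2+v\,(yQ^2+\bar yQ'^2)
\end{equation}
is the same on all arcs. On arc I one has $\dot\cG_{i3}=2ur_i-1$ and $\dot\cG_{i4}-\dot\cG_{i3}=2\bar u$, so that
\begin{equation}\label{U}
U_1=\begin{cases}2\,[\theta(r_2-r_1)-ur_2+\beta\bar u], & 1,2\in{\rm I},\\
2\bar u\,(r_2+\beta), & 1\in{\rm I},\ 2\in{\rm II}.\end{cases}
\end{equation}
Exchanging the arcs replaces $u\leftrightarrow\bar u$ and reverses the sign of each $\dot\cG$. Summing the four assignments of the gluons with their measures, we get
\begin{align}
-U_1U_2&\to4\big[(1-3v)r_<-(1-4v)r_1r_2+\beta v(r_1+r_2-1)\big],\label{UU}\\
S&\to8v\Big\{y+\beta-\big[(1+\beta)x_1\bar r_2\,\delta(\bar r_1)+\beta x_1r_2\,\delta(r_1)+(1\leftrightarrow2)\big]\Big\},\label{SS}
\end{align}
where the end-point delta functions have unit weight.

The term $y+\beta$ in Eq.(\ref{SS}) comes from the constant part of $\ddot\cG$, which contributes only when the gluons are on different arcs. The delta functions come from $u_1=u_4$ and $u_1=u_3$. For gluon $2$ on arc I, the first point has $U_2=2\bar u(1+\beta)$ and $\dot\cG_{31}-\dot\cG_{32}=-2u\bar r_2$. The second has $U_2=2\bar u\beta$ and $\dot\cG_{41}-\dot\cG_{42}=2ur_2$.

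At fixed $r_1,r_2$ the variable $y$ is uniformly distributed between $r_<$ and $r_>$. A symmetric weight $h(r_1,r_2)$ therefore has the density
\begin{equation}
\rho[h]=2\int_y^1dr_1\int_0^ydr_2\,\frac{h}{r_1-r_2}
\end{equation}
in $y$. Elementary integration gives
\begin{align}
\rho[1]&=-2(y\ln y+\bar y\ln\bar y),\qquad \rho[r_1+r_2-1]=2y\bar y\ln(y/\bar y),\nonumber\\
\rho[r_<]&=-y^2\ln y-(1-y^2)\ln\bar y-y\bar y,\nonumber\\
\rho[r_1r_2]&=-\tfrac23\big[y^3\ln y+(1-y^3)\ln\bar y+y\bar y\big].\label{rho}
\end{align}
The braces in Eq.(\ref{SS}) have the density
\begin{equation}
\sigma=(y+\beta)\rho[1]-2(1+\beta)(y+\bar y\ln\bar y)-2\beta(\bar y+y\ln y).
\end{equation}
Its primitive is
\begin{align}
\Sigma&=\int_0^y\sigma=\Sigma_0+2\beta\,(\bar y^2\ln\bar y-y^2\ln y),\nonumber\\
\Sigma_0&=-\tfrac23(y^3\ln y+\bar y^3\ln\bar y)+2\bar y^2\ln\bar y+\tfrac43y\bar y,
\end{align}
and vanishes at both end points. An integration by parts thus turns $8v\sigma/(\Lambda{\cal D})$ into $8v^2\Sigma/{\cal D}^2$. We arrive at
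\begin{equation}\label{double}
F^{(A)}_{P\gamma}(Q^2,Q'^2)=-\frac{e_c^2a_P}{4}\int_0^1du\int_0^1dy\,\frac{N(v,y)}{[m^2+v(yQ^2+\bar yQ'^2)]^2},
\end{equation}
where
\begin{equation}\label{N0}
N=4(1-3v)\rho[r_<]-4(1-4v)\rho[r_1r_2]+8\beta v\,y\bar y\ln(y/\bar y)+8v^2\Sigma .
\end{equation}
In terms of $\omega=(Q^2-Q'^2)/(Q^2+Q'^2)=1/(1+2\beta)$, the numerator reads
\begin{align}
N={}&\tfrac13(1-4v-2v^2)\,\phi_c(y)-4v\,(y\ln y+\bar y\ln\bar y+y\bar y)+8v^2y\bar y\nonumber\\
&+\frac1\omega\Big[4v\,y\bar y\ln\frac{y}{\bar y}+8v^2(\bar y^2\ln\bar y-y^2\ln y)\Big],\label{N}
\end{align}
with
\begin{equation}\label{phic}
\phi_c(y)=12\big(\rho[r_<]-\rho[r_1r_2]\big)=-4\big[y^2(3-2y)\ln y+\bar y^2(3-2\bar y)\ln\bar y+y\bar y\big].
\end{equation}
The first line of Eq.(\ref{N}) is even under $y\leftrightarrow\bar y$, and the bracket in the second line is odd. The result is therefore symmetric in the two photons and finite at $\omega=0$. Neither property was manifest in our gauge, so they check the calculation.

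For $Q^2\gg m^2$ the regions $u\to0,1$ dominate. Since $N(0,y)=\phi_c/3$, we find
\begin{equation}\label{large}
F^{(A)}_{P\gamma}\to2e_c^2\left(-\frac{a_P}{12m^2}\right)\int_0^1\frac{dy\,\phi_c(y)}{yQ^2+\bar yQ'^2},\qquad\int_0^1dy\,\phi_c=1 .
\end{equation}
This has the form (\ref{lt}) for every ratio $Q'^2/Q^2$, and it reproduces the magnitude of Eq.(\ref{fc}). Thus $\phi_c$ is the charm DA induced by the anomaly at a scale of order $m$.

Its Gegenbauer moments follow from $\phi_c'=-24y\bar y\ln(y/\bar y)$ and $C_n^{3/2}=P'_{n+1}$. We integrate by parts, apply the Legendre recursion twice, and use $\int_0^1dy\,P_k(2y-1)\ln(y/\bar y)=2/[k(k+1)]$ for odd $k$. For even $n\ge2$ this gives $\int_0^1dy\,\phi_c\,C_n^{3/2}(2y-1)=-24/[(n-1)(n+1)(n+2)(n+4)]$, i.e.
\begin{equation}\label{an}
a^c_n=-\frac{16(2n+3)}{(n-1)(n+1)^2(n+2)^2(n+4)},\qquad a^c_2=-\frac7{54},\quad a^c_4=-\frac{11}{1350}.
\end{equation}
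The charm DA is narrower than the asymptotic one. It vanishes as $y^2\ln(1/y)$ at the end point, and its inverse moment is $\int_0^1dy\,\phi_c/y=4(\pi^2/6-1)\simeq2.58$.

\subsection{One real photon and a bound on the form factor}

For $Q'^2=0$ and $M=0$ we put $\beta=0$ in Eq.(\ref{N0}) and expand $\cK=m^{-4}\sum_{n\ge0}c_n(-Q^2/m^2)^n$, so that $c_n=(n+1)\int du\,dy\,(vy)^nN$. Let $h_n=\sum_{k=2}^{n+2}1/k$ and $V_n=\int_0^1du\,v^n=n!^2/(2n+1)!$. The required integrals are
\begin{gather}
\int_0^1dy\,y^n\rho[r_<]=\frac{2h_n}{(n+1)(n+3)},\qquad
\int_0^1dy\,y^n\rho[r_1r_2]=\frac{2h_n}{(n+1)(n+4)},\nonumber\\
\int_0^1dy\,y^n\Sigma_0=\frac2{(n+2)(n+3)}-\frac{4h_n}{(n+1)(n+2)(n+4)},\nonumber\\
V_n-3V_{n+1}=\frac{(n+3)V_n}{2(2n+3)},\qquad V_n-4V_{n+1}=\frac{V_n}{2n+3}.
\end{gather}
With $V_n=4(2n+3)(2n+5)V_{n+2}/[(n+1)(n+2)]$ they give
\begin{equation}\label{cn}
c_n=16V_{n+2}\left[\frac{(2n^2+7n+8)\,h_n}{(n+1)(n+2)(n+4)}+\frac{n+1}{(n+2)(n+3)}\right].
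\end{equation}
In particular, $c_0=16/45$ and $c_1=23/315$.

The bracket in Eq.(\ref{cn}) is the $n$th moment of
\begin{equation}
R(y)=2y^3\ln\frac{y}{\bar y}-\bar y\ln\bar y-y .
\end{equation}
Indeed, the three terms of $R$ have the moments $2h_n/(n+4)+2/(n+3)$, $h_n/[(n+1)(n+2)]$ and $-1/(n+2)$. Summing the series and continuing analytically in $Q^2$, we obtain
\begin{equation}\label{single}
F^{(A)}_{P\gamma}(Q^2)=-\frac{4e_c^2a_P}{m^2}\int_0^1du\int_0^1dy\,\frac{(u\bar u)^2R(y)}{m^2+u\bar u\,yQ^2}.
\end{equation}

The expansion $-\bar y\ln\bar y-y=-\sum_{k\ge2}y^k/[k(k-1)]$ gives
\begin{equation}\label{Rint}
\int_0^1dy\,\frac{R}{y}=\frac{\pi^2}6-1,\qquad\int_0^1dy\,\frac{R}{y^2}=2-\frac{\pi^2}6>0 .
\end{equation}
The two limits of Eq.(\ref{single}) are then
\begin{align}
F^{(A)}_{P\gamma}(Q^2)&=-\frac{4e_c^2a_P}{45m^4}\left[1-\frac{23}{112}\frac{Q^2}{m^2}+\dots\right], & Q^2&\ll m^2,\label{low}\\
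Q^2F^{(A)}_{P\gamma}(Q^2)&=-e_c^2a_P\left[\frac{\pi^2-6}{9m^2}-\frac{2(12-\pi^2)}{3Q^2}+\dots\right], & Q^2&\gg m^2.\label{high}
\end{align}

The weight $R$ is not positive, but the form factor is still monotonic between these limits. The same expansion shows that
\begin{equation}
\frac{d}{dy}\frac{R}{y^3}=\frac2{y\bar y}+\frac1{2y^2}-\sum_{k\ge4}\frac{(k-3)\,y^{k-4}}{k(k-1)}>\frac2{y\bar y}-\frac1{\bar y}>0 .
\end{equation}
So $R/y^3$ increases from $-\infty$ to $+\infty$, and $R$ changes sign exactly once, at some $y_0$. For any positive non-decreasing function $\psi(y)$, the product $R\,[\psi(y)-\psi(y_0)]$ is non-negative. Eq.(\ref{Rint}) therefore implies
\begin{equation}
\int_0^1dy\,\frac{R}{y^2}\,\psi(y)\ge\psi(y_0)\int_0^1dy\,\frac{R}{y^2}>0 .
\end{equation}
With $d=m^2+vyQ^2$, we apply this at each $u$ to $\psi=y^2/d$, $y^3/d^2$ and $y^2/d^2$. These choices show, respectively, that $\cK>0$, that $\cK$ decreases with $Q^2$, and that $Q^2\cK$ increases with $Q^2$. For $a_P>0$ and all $Q^2>0$ we conclude that
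\begin{equation}\label{bound}
0<-F^{(A)}_{P\gamma}(Q^2)<e_c^2a_P\,\min\left\{\frac{4}{45m^4},\ \frac{\pi^2-6}{9m^2Q^2}\right\}.
\end{equation}
By Eqs.(\ref{low},\ref{high}), neither constant can be lowered.

Two further checks are available. The first is the soft-photon limit, used in Ref.\cite{nsvz}. In the Euler-Heisenberg Lagrangian $\frac{\alpha_{\rm em}^2}{90m^4}[(F^2)^2+\frac74(F\tilde F)^2]$, we shift $F\to F+G$ and keep the pseudoscalar part of $G_{\mu\nu}G_{\rho\sigma}$. The coefficient of $F\tilde F\,G\tilde G$ is then
\begin{equation}
\frac{\alpha_{\rm em}^2}{90m^4}\Big[-\frac23+\frac74\Big(2+\frac23\Big)\Big]=\frac{2\alpha_{\rm em}^2}{45m^4}.
\end{equation}
This equals $e^4\cK(0)/(128\pi^2)$ for $c_0=16/45$. The spin term supplies $15/45$ and the scalar loop $1/45$, so both are tested.

The second check concerns the meson mass. For $Q'^2=0$ and $Q^2\to\infty$ at finite $M$, only $u\to0,1$ with both gluons on the long arc survives in Eq.(\ref{master}). Eqs.(\ref{D},\ref{U}) give $-U_1U_2\to4b$ and $\gamma\to b$ there, with $b=r_<(1-r_>)$. Thus
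\begin{equation}\label{mass}
Q^2F^{(A)}_{P\gamma}\to-2e_c^2a_P\int_0^1dx\,dr_1dr_2\,\frac{b}{y\,(m^2-M^2b)} .
\end{equation}
By Eq.(\ref{lt}), dropping the factor $2e_c^2/y$ leaves the decay constant,
\begin{equation}
f^c_P=\frac{a_P}{M^2}\left[1-\frac{4m^2}{M^2}\arcsin^2\frac{M}{2m}\right].
\end{equation}
This is the known result of the massive triangle diagram \cite{ali}, to all orders in $M^2/m^2$.

\section{Numerical results and discussions}

\subsection{Input parameters}

For a direct comparison we take the quark-flavor mixing scheme \cite{fks} with the parameters of Ref.\cite{wh}, namely $f_{\eta_q}=1.07\times92.4$ MeV and $\phi=39.5^{\circ}$. They give $f^u_\eta=76.3$ MeV and $f^u_{\eta'}=62.9$ MeV. The relation $a_P=M^2f^u_P$ then yields
\begin{equation}
a_\eta=0.0229\ {\rm GeV}^3,\qquad a_{\eta'}=0.0577\ {\rm GeV}^3 .
\end{equation}
The lattice decay constants \cite{rqcd}, as updated in Ref.\cite{bcm}, would lower these values by $5\%$ and $12\%$. A one-loop calculation does not fix the definition of the charm mass. We use both the $\overline{\rm MS}$ value $1.27$ GeV and the value $1.50$ GeV of Ref.\cite{wh}.

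The $J/\psi$ pole provides an independent measure of the charm contribution. It adds $Z_P/(M_\psi^2+Q^2)$ to the form factor, where
\begin{equation}\label{pole}
Z_P^2=\frac{9M_\psi^3\,\Gamma_{\psi\to ee}\,\Gamma_{\psi\to\gamma P}}{4\pi\alpha_{\rm em}^3k^3},\qquad k=\frac{M_\psi^2-M^2}{2M_\psi}.
\end{equation}
We use $\Gamma_{\psi\to ee}=5.53$ keV, a total width of $92.6$ keV, and the branching fractions $1.09\times10^{-3}$ for $\gamma\eta$ and $5.28\times10^{-3}$ for $\gamma\eta'$ \cite{pdg}.

\subsection{Basic numerical results}

\begin{table}
\caption{The anomaly term from Eqs.(\ref{fc},\ref{low},\ref{high}), compared with the $J/\psi$ pole of Eq.(\ref{pole}). The anomaly term is negative. The data fix only the magnitude of the pole term.}
\begin{center}
\begin{tabular}{|c|c||c|c|c|}
\hline\hline
~$P$~ & & ~$f^c_P$ (MeV)~ & ~$|F(0)|$ ($10^{-4}\,{\rm GeV}^{-1}$)~ & ~$|Q^2F|_{Q^2\to\infty}$ (MeV)~\\
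\hline
 & ~$m=1.27$ GeV~ & $-1.18$ & $3.5$ & $2.7$\\
$\eta$ & ~$m=1.50$ GeV~ & $-0.85$ & $1.8$ & $1.9$\\
 & $J/\psi$ pole & / & $3.1$ & $3.0$\\
\hline
 & ~$m=1.27$ GeV~ & $-2.98$ & $8.8$ & $6.8$\\
$\eta'$ & ~$m=1.50$ GeV~ & $-2.14$ & $4.5$ & $4.9$\\
 & $J/\psi$ pole & / & $7.7$ & $7.3$\\
\hline\hline
\end{tabular}
\label{tab1}
\end{center}
\end{table}

The results of substituting these inputs are shown in TAB.(\ref{tab1}). By Eq.(\ref{bound}), the last column is also an upper bound in the whole spacelike region. The table uses $M=0$ in the coefficient function. Since $b\le1/4$ in Eq.(\ref{mass}), the meson mass raises the large-$Q^2$ limit by a factor of at most $(1-M^2/4m^2)^{-1}$. This is below $1.05$ for $\eta$ and $1.17$ for $\eta'$.

Firstly, the anomaly term has the size of the $J/\psi$ pole at both ends of the $Q^2$ range. The agreement at $Q^2=0$ is the sum rule of Ref.\cite{nsvz}, while the comparison at large $Q^2$ requires the present calculation. The slope in Eq.(\ref{low}) corresponds to a pole at $112m^2/23=7.9-11.0$ GeV$^2$, which brackets $M_\psi^2=9.6$ GeV$^2$.

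Secondly, the term cannot play the role assigned to charm in Refs.\cite{wh,hu}. A symmetric non-negative DA has $\int dy\,\phi/y=\int dy\,\phi/(2y\bar y)\ge2$. By Eq.(\ref{lt}), $f^c_{\eta'}=-30$ MeV then lowers the large-$Q^2$ limit of $Q^2F_{\eta'\gamma}$ by at least $53$ MeV. The shift is at least $75$ MeV if $f^c_{\eta'}$ is read in the normalization $f_\pi=92.4$ MeV, used for the light quarks in Ref.\cite{wh}. The calculated shift is below $7$ MeV, and it is not enhanced at intermediate $Q^2$ or by the end points of the DA. The value $B\sim0.30$ was obtained together with the large charm term, so it is not supported if the charm content arises from the anomaly.

Thirdly, the term matters at the present theoretical accuracy. At the timelike point $q^2=112$ GeV$^2$, the measured values of $q^2|F_{P\gamma}|$ are $229$ MeV for $\eta$ and $251$ MeV for $\eta'$ \cite{babartl}. The limits in TAB.(\ref{tab1}) are about $1\%$ and $2-3\%$ of these values, while the scale uncertainty of the NNLO prediction is about $1\%$ \cite{bcm}. For $Q^2\sim m^2$, Eq.(\ref{single}) can be added directly to that prediction. For $Q^2\gg m^2$, Eqs.(\ref{fc},\ref{an}) supply the anomaly part of the initial condition for the charm DA, from which the logarithms of $Q^2/m^2$ are summed by the usual evolution.

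\subsection{Possible contributions from the remaining operators}

Eq.(\ref{bound}) is proved for the one-loop anomaly term with $M=0$ in its coefficient. It is not a bound on the whole of $F^c_{P\gamma}$.

The leading-twist part of $F^{(R)}_{P\gamma}$ is already included in Refs.\cite{agaev,bcm}. The remainder also contains twist-four operators with three or more partons, which we have not calculated. They have dimension five or higher, so they do not affect the leading $1/m^4$ term at $Q^2=Q'^2=0$. At $Q^2\gtrsim m^2$ they have the same power counting as the anomaly term, and we know of no determination of most of their matrix elements. They can also change the shape of the charm DA. The agreement with the $J/\psi$ pole suggests that they are not an order of magnitude larger than the anomaly term, but it does not prove this.

Radiative corrections to the coefficient of $G\tilde G$ are also missing, and the dependence on $m$ in TAB.(\ref{tab1}) gives only a rough idea of their size. Finally, $a_\pi=0$ in the isospin limit, so our result does not bear on the large-$Q^2$ behavior of the $\pi-\gamma$ form factor.

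\section{Summary}

We have calculated the charm contribution that the axial anomaly generates in the $\eta-\gamma$ and $\eta'-\gamma$ transition form factors, in place of a fitted charm WF. There are three results.

(1) The one-loop coefficient of $G\tilde G$ is given by Eqs.(\ref{master},\ref{main}) for arbitrary spacelike virtualities, charm mass and $M<2m$. For $M=0$ it reduces to Eq.(\ref{double}), and for one real photon to Eq.(\ref{single}). The Euler-Heisenberg limit and the known charm decay constant are recovered as special cases.

(2) The induced charm DA is the function (\ref{phic}), with all Gegenbauer moments given by Eq.(\ref{an}). It has $a_2^c=-7/54$ and the inverse moment $4(\pi^2/6-1)$.

(3) For one real photon and $M=0$, the anomaly term in $Q^2F_{P\gamma}(Q^2)$ is negative and monotonic, and obeys the sharp bound (\ref{bound}). For $\eta'$ it reaches $5-7$ MeV. This is large enough to be included in NNLO extractions of the DAs, and far too small to act as a charm component with $f^c_{\eta'}\sim-30$ MeV. The multi-parton twist-four terms remain to be calculated.

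\begin{thebibliography}{99}

\bibitem{lb} G.P. Lepage and S.J. Brodsky, Phys. Rev. D {\bf 22}, 2157 (1980).

\bibitem{nnlo} V.M. Braun, A.N. Manashov, S. Moch and J. Schoenleber, Phys. Rev. D {\bf 104}, 094007 (2021); J. Gao, T. Huber, Y. Ji and Y.M. Wang, Phys. Rev. Lett. {\bf 128}, 062003 (2022).

\bibitem{bcm} V.M. Braun, K.G. Chetyrkin and A.N. Manashov, arXiv:2510.15643.

\bibitem{n3lo} {\it Three-loop QCD predictions for the photon-to-pion transition form factor and deeply virtual Compton scattering}, arXiv:2612.39617; {\it Next-to-Next-to-Next-to-Leading-Order QCD Prediction for the Photon-Pion Transition Form Factor}, arXiv:2612.48692.

\bibitem{data} J. Gronberg {\it et al.} (CLEO), Phys. Rev. D {\bf 57}, 33 (1998); P. del Amo Sanchez {\it et al.} (BABAR), Phys. Rev. D {\bf 84}, 052001 (2011).

\bibitem{babartl} B. Aubert {\it et al.} (BABAR), Phys. Rev. D {\bf 74}, 012002 (2006).

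\bibitem{fk} T. Feldmann and P. Kroll, Eur. Phys. J. C {\bf 5}, 327 (1998).

\bibitem{wh} X.G. Wu and T. Huang, Phys. Rev. D {\bf 84}, 074011 (2011), arXiv:1106.4365.

\bibitem{hu} D.D. Hu, X.G. Wu, Y.J. Zhang, H.B. Fu and T. Zhong, arXiv:2601.17269.

\bibitem{agaev} S.S. Agaev, V.M. Braun, N. Offen, F.A. Porkert and A. Sch\"afer, Phys. Rev. D {\bf 90}, 074019 (2014).

\bibitem{ali} A. Ali, J. Chay, C. Greub and P. Ko, Phys. Lett. B {\bf 424}, 161 (1998).

\bibitem{franz} M. Franz, P.V. Pobylitsa, M.V. Polyakov and K. Goeke, hep-ph/9810343; M. Franz, M.V. Polyakov and K. Goeke, Phys. Rev. D {\bf 62}, 074024 (2000).

\bibitem{nsvz} V.A. Novikov, M.A. Shifman, A.I. Vainshtein and V.I. Zakharov, Nucl. Phys. B {\bf 165}, 55 (1980).

\bibitem{ma} J.P. Ma, Phys. Rev. D {\bf 65}, 097506 (2002).

\bibitem{costantini} V. Costantini, B. De Tollis and G. Pistoni, Nuovo Cim. A {\bf 2}, 733 (1971).

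\bibitem{tv} A. Tarasov and R. Venugopalan, arXiv:2109.10370; arXiv:2501.10519.

\bibitem{bhv} S. Bhattacharya, Y. Hatta and W. Vogelsang, arXiv:2305.09431.

\bibitem{castelli} I. Castelli, A. Freese, C. Lorc\'e, A. Metz, B. Pasquini and S. Rodini, arXiv:2408.00554.

\bibitem{chiral} L.S. Brown, R.D. Carlitz, D.B. Creamer and C. Lee, Phys. Rev. D {\bf 17}, 1583 (1978); G. Chalmers and W. Siegel, Phys. Rev. D {\bf 59}, 045012 (1999).

\bibitem{worldline} M.J. Strassler, Nucl. Phys. B {\bf 385}, 145 (1992); C. Schubert, Phys. Rept. {\bf 355}, 73 (2001).

\bibitem{fks} T. Feldmann, P. Kroll and B. Stech, Phys. Rev. D {\bf 58}, 114006 (1998).

\bibitem{rqcd} G.S. Bali {\it et al.} (RQCD), arXiv:2106.05398.

\bibitem{pdg} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).

\end{thebibliography}

\end{document}
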